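# A short proof of the singularity theorem for random switching between two linear ODEs in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin, Hurth, Lawley and Mattingly described where the invariant density of a planar system switching between two linear sinks is bounded. We give a short, self-contained proof of their theorems. The main observation is that a first integral of one vector field always moves towards the slow coordinate, whose law is explicit. A single estimate then covers all switching rates. It also proves their conjecture on boundedness along the boundary and settles the critical cases they left open.

## 1. The result

Fix $\alpha>\beta>0$ and $\lambda_0,\lambda_1>0$. Let $I_t$ be the Markov chain on $\{0,1\}$ that leaves state $i$ at rate $\lambda_i$, and let $X_t\in\mathbb R^2$ solve
$$\dot x_1=\alpha(I_t-x_1),\qquad \dot x_2=\beta(I_t-x_2).$$
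The process $(X,I)$ has a unique invariant law, with densities $\rho_0,\rho_1$ on $\{I=0\}$ and $\{I=1\}$. Put $\gamma=\alpha/\beta$. The densities vanish outside
$$\Gamma=\{x:\ 0\le x_2\le 1,\ \ x_2^\gamma\le x_1\le 1-(1-x_2)^\gamma\}.$$
Write $\Gamma^\circ$ for the interior of $\Gamma$, and $\Lambda=\{(y^\gamma,y):0\le y\le1\}$ for its left boundary arc.

Let $S$ be the set of points having no neighbourhood on which $\rho_0$ is essentially bounded. This set is closed, and $\rho_0$ is essentially bounded on every compact set disjoint from it.

**Theorem.** *For all $\alpha>\beta>0$ and $\lambda_0,\lambda_1>0$,*
$$
S=\begin{cases}
\Lambda & \text{if }\lambda_1<\beta,\\
\{(0,0)\} & \text{if }\lambda_1\ge\beta\text{ and }\lambda_0<\alpha+\beta,\\
\varnothing & \text{if }\lambda_1\ge\beta\text{ and }\lambda_0\ge\alpha+\beta.
\end{cases}
$$

### Previous results

Bakhtin, Hurth, Lawley and Mattingly [1, Theorem 1] proved that $(0,0)\in S$ if $\lambda_0<\alpha+\beta$, and that $\Lambda\subset S$ if $\lambda_1<\beta$. Their harder result [1, Theorem 2] says that $\rho_0$ is bounded

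1. on $\Gamma^\circ$, if $\lambda_0>\alpha+\beta$ and $\lambda_1>\beta$;
2. on compact subsets of $\Gamma\setminus\{(0,0)\}$, if $\lambda_0,\lambda_1>\beta$;
3. on compact subsets of $\Gamma\setminus\Lambda$, for all rates.

(In [1] the arc is defined without its endpoints, but the proof of item 3 requires the compact set to be at positive distance from the arc. The endpoints must be excluded, since they can belong to $S$.)

Their proof expands $\rho_0$ in a series indexed by the number of consecutive switches near the diagonal, where the two vector fields are parallel. It uses fourteen lemmas and estimates the series separately in four cases.

Benaïm and Tough [3, 4] later developed general regularity results for fast switching. Benaïm and Bichard [2] treated two linear fields in $\mathbb R^d$. For the present system, their theorem gives $C^k$ densities when $\min(\lambda_0,\lambda_1)>\alpha+\beta+k\alpha$. This recovers item 1 when both rates exceed $\alpha+\beta$. I know of no proof of items 1–3 in full other than the original one.

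### What is new

The Theorem contains Theorems 1 and 2 of [1]. Its proof rests on two short lemmas, valid for all rates. It needs no series expansion, no estimates of multi-switch kernels and no control of long backward trajectories.

The Theorem also answers the questions in [1, Remark 1]. Item 2 holds for every $\lambda_0>0$, as conjectured there, and the critical values $\lambda_1=\beta$ and $\lambda_0=\alpha+\beta$ both fall on the bounded side.

Several ideas are borrowed. Treating the diagonal separately, and the mechanisms behind the lower bounds, come from [1]. Splitting a density into a controlled part and a small remainder is also the strategy of [2, 4]. Lemma 1 is motivated by Rice's formula for level crossings (see [5]). No result from these papers is used in the proofs.

## 2. Preliminaries

Rescale time so that $\beta=1$. The equations become
$$\dot x_1=\gamma(I-x_1),\qquad \dot x_2=I-x_2, \tag{1}$$
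and the switching rates become $a=\lambda_0/\beta$ and $b=\lambda_1/\beta$.

The *reflection* $(x,i)\mapsto((1,1)-x,\,1-i)$ preserves $\Gamma$ and turns the system with rates $(a,b)$ into the system with rates $(b,a)$. Relations between densities are understood almost everywhere. Constants may depend on $a,b,\gamma$.

The facts in the next two subsections are standard (see [1, 6]). We include their proofs for completeness.

### The stationary process

Take $(I_t)_{t\in\mathbb R}$ stationary and set
$$X_t=\int_0^\infty(\gamma e^{-\gamma s},e^{-s})\,I_{t-s}\,ds=\int_0^1(\gamma v^{\gamma-1},1)\,I_{t+\log v}\,dv .$$
This is a stationary solution of (1). Two solutions driven by the same $I$ approach each other exponentially, so the law of $(X_0,I_0)$ is the unique invariant law.

The integral of the strictly increasing function $\gamma v^{\gamma-1}$ over a subset of $(0,1)$ of measure $x_2$ lies between $x_2^\gamma$ and $1-(1-x_2)^\gamma$. Equality requires the subset to be an end interval, up to a null set. Hence, almost surely, $X_t\in\Gamma^\circ$ for all $t$.

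The chain $I$ is reversible. Condition on $I_0=0$, and let $-\tau_1>-\tau_2>\cdots$ be the past switching times. Then
$$X_0=\sum_{k\ge1}(-1)^{k+1}(e^{-\gamma\tau_k},e^{-\tau_k}).$$
Given $\tau_3,\tau_4,\dots$, the pair $(\tau_1,\tau_2)$ has a density, and the map $(\tau_1,\tau_2)\mapsto X_0$ has nonzero Jacobian for $\tau_1<\tau_2$. So $\rho_0$ exists, and by reflection so does $\rho_1$.

Moreover, $\tau_1$ is exponential with rate $a$. It is independent of $X_{-\tau_1}$, which has the stationary law of $X$ given $I=1$. Since $a\,\mathbb P(I_0=0)=b\,\mathbb P(I_0=1)$, we obtain
$$\rho_0(x)=b\int_0^\infty e^{(\gamma+1-a)t}\rho_1(e^{\gamma t}x_1,e^tx_2)\,dt. \tag{2}$$

### The law of the slow coordinate

Let $Y_t$ be the second coordinate of $X_t$, and put $m_i(y)=\int\rho_i(x_1,y)\,dx_1$. For $G\in C^1[0,1]$, stationarity gives
$$0=\mathbb E[G(Y_1)-G(Y_0)]=\mathbb E[G'(Y_0)(I_0-Y_0)].$$
Thus $y\,m_0(y)=(1-y)\,m_1(y)$. Integrating (2) over $x_1$ gives
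$$h(y):=y^{1-a}m_0(y)=b\int_y^1s^{-a}m_1(s)\,ds .$$
It follows that $h'=-bh/(1-y)$. Hence, for some $c>0$,
$$m_0(y)=c\,(1-y)\,w(y),\qquad m_1(y)=c\,y\,w(y),\qquad w(y):=y^{a-1}(1-y)^{b-1}. \tag{3}$$

### Coordinates

On the open positive quadrant write $x=(r^\gamma z,\,rz)$, so that
$$r^{\gamma-1}=\frac{x_1}{x_2},\qquad z^{\gamma-1}=\frac{x_2^\gamma}{x_1},\qquad dx=(\gamma-1)\,r^\gamma z\,dr\,dz. \tag{4}$$
In state $0$, the coordinate $z$ is constant and $r$ decays like $e^{-t}$. The diagonal is $\{r=1\}$, and $\Lambda\setminus\{(0,0)\}=\{z=1,\ r\le 1\}$.

Put $\kappa=\gamma/(\gamma-1)$. On $\Gamma^\circ$,
$$0<z<1,\qquad x_2<r<3,\qquad 1-z\le\kappa(1-x_2). \tag{5}$$
Indeed, $x_1>x_2^\gamma$ gives $z<1$, and hence $r>x_2$. Next, $x_1\le\gamma x_2$ gives $r^{\gamma-1}\le\gamma<3^{\gamma-1}$. Finally, $x_1\le1$ gives $z\ge x_2^\kappa\ge1-\kappa(1-x_2)$.

For $0<r<3$ and $0<z<1$, let $p_i(r,z)=\rho_i(r^\gamma z,rz)$. The substitution $s=re^t$ turns (2) into
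$$p_0(r,z)=b\,r^{a-\gamma-1}\int_r^3s^{\gamma-a}\,p_1(s,z)\,ds. \tag{6}$$
Our main task is therefore to bound the function of one variable
$$\ell(z)=\int_0^3p_1(r,z)\,dr.$$

## 3. The main estimate

Let $(R_t,Z_t)$ be the coordinates of $X_t$. The idea of the first lemma is that $Z$ only ever moves towards $Y$. In the long run it therefore cannot cross a given level more often than $Y$ does.

**Lemma 1.** *For almost every $z\in(0,1)$,*
$$\int_0^3|r^{\gamma-1}-1|\,p_1(r,z)\,dr\le\frac{2c}{\gamma}\,(1-z)\,w(z).$$

*Proof.* By (1) and (4),
$$\dot Z=\kappa\,I\,R^{-\gamma}(R^{\gamma-1}-1),\qquad Y-Z=(R-1)Z.$$
Hence $\operatorname{sgn}(Y-Z)\,\dot Z=|\dot Z|$. Let $g$ be continuous and positive on $[0,1]$, with primitive $G$. For almost every $t$,
$$\frac{d}{dt}\,|G(Y)-G(Z)|=\operatorname{sgn}(Y-Z)\,\bigl(g(Y)\dot Y-g(Z)\dot Z\bigr)\le g(Y)|\dot Y|-g(Z)|\dot Z|.$$
Integrate over $0\le t\le1$ and take expectations. The process $|G(Y)-G(Z)|$ is bounded and stationary, so the left side contributes zero. Thus
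$$\mathbb E\bigl[g(Z)|\dot Z|\bigr]\le\mathbb E\bigl[g(Y)|\dot Y|\bigr].$$
By (3) and (4), this says
$$\gamma\int_0^1g(z)\,z\int_0^3|r^{\gamma-1}-1|\,p_1(r,z)\,dr\,dz\le2c\int_0^1g(z)\,z(1-z)\,w(z)\,dz .$$
Since $g$ is arbitrary, the lemma follows. ∎

The factor $|r^{\gamma-1}-1|$ vanishes on the diagonal. The second lemma removes it by absorbing the contribution of a thin lens around the diagonal.

**Lemma 2.** *There is a constant $C$ such that $\ell(z)\le C\,w(z)$ for almost every $z\in(0,1)$.*

*Proof.* Choose $L=L(\gamma)$ with $|r-1|\le L\,|r^{\gamma-1}-1|$ for $0\le r\le3$. On $\Gamma^\circ$ we then have
$$|x_2-z|=z\,|r-1|\le|r-1|\le L\,|r^{\gamma-1}-1|. \tag{7}$$
For $0<\delta\le\frac12$, define the lens
$$N=\{x\in\Gamma^\circ:\ L\,|x_1-x_2|\le\delta\,x_2(1-x_2)\}=\{x\in\Gamma^\circ:\ L\,|r^{\gamma-1}-1|\le\delta(1-x_2)\}.$$
It is invariant under reflection. Let $N_z=\{r:(r^\gamma z,rz)\in N\}$.

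*Outside the lens.* On $\Gamma^\circ\setminus N$, (7) gives
$$1-z\le(1-x_2)+|x_2-z|\le L(1+\delta^{-1})\,|r^{\gamma-1}-1|.$$
So Lemma 1 yields a constant $C_\delta$ with
$$\ell(z)\le C_\delta\,w(z)+\int_{N_z}p_1(r,z)\,dr. \tag{8}$$

*Inside the lens.* On $N$, (7) gives $|r-1|\le\delta$, so $N_z$ has measure at most $2\delta$. It also shows that $r=x_2/z$ and $(1-z)/(1-x_2)$ both lie in $[\frac12,\frac32]$. Hence there is $A\ge1$, independent of $\delta$, such that on $N$
$$A^{-1}\le\frac{w(x_2)}{w(z)}\le A,\qquad A^{-1}\le r^\gamma\le A,\qquad \rho_0(x)\le A\,\ell(z). \tag{9}$$
The last inequality comes from (6).

*Absorption.* Fix $\delta\le1/(4A^3)$, and then $M\ge2A^2C_\delta$. Define
$$f_i(x)=\mathbf 1_N(x)\,\bigl(\rho_i(x)-Mw(x_2)\bigr)^+,\qquad F(z)=\int_{N_z}f_1(r^\gamma z,rz)\,dr.$$
The functions $f_i$ are integrable, since $0\le f_i\le\rho_i$. Inserting $\rho_1\le Mw(x_2)+f_1$ in (8) gives
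$$\ell(z)\le(C_\delta+2\delta AM)\,w(z)+F(z). \tag{10}$$
By (9) and the choice of $\delta$ and $M$, on $N$ we get
$$\rho_0(x)\le(A^2C_\delta+2\delta A^3M)\,w(x_2)+AF(z)\le Mw(x_2)+AF(z).$$
Thus $f_0\le A\,\mathbf 1_N\,F(z)$. Integrating with (4) and (9),
$$\int f_0\,dx\le2\delta A^2(\gamma-1)\int_0^1zF(z)\,dz\le2\delta A^3\int f_1\,dx\le\frac12\int f_1\,dx.$$

Reflection preserves $N$ and carries $w(x_2)$ to the corresponding weight for the rates $(b,a)$. It therefore exchanges the roles of $f_0$ and $f_1$. Taking $\delta$ small enough, and then $M$ large enough, for both systems, we also have $\int f_1\,dx\le\frac12\int f_0\,dx$. Both integrals are finite, so both vanish. Hence $F=0$ almost everywhere, and (10) is the assertion. ∎

## 4. Proof of the Theorem

In rescaled time, the thresholds are $b=1$ and $a=\gamma+1$.

**Step 1: $S\subset\Lambda$ always, and $S\subset\{(0,0)\}$ if $b\ge1$.**

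Let $\eta>0$. On $\Gamma^\circ\cap\{x_2\ge\eta\}$, (5) gives $\eta<r<3$ and $z>\eta/3$. By (6) and Lemma 2,
$$\rho_0(x)\le C_\eta\,(1-z)^{b-1}\qquad\text{on }\Gamma^\circ\cap\{x_2\ge\eta\}. \tag{11}$$
Every point of $\Gamma\setminus\{(0,0)\}$ lies in the open quadrant, where $z$ is continuous, and $z<1$ on $\Gamma\setminus\Lambda$. Both claims follow.

**Step 2: $S=\varnothing$ if $b\ge1$ and $a\ge\gamma+1$.**

For any system with $b\ge1$, (11) and (5) give $\rho_0\le C(1-x_2)^{b-1}$ on $\Gamma^\circ\cap\{x_2\ge\frac12\}$. Since $a\ge1$, we may apply this to the reflected system. We get $\rho_1\le Cx_2^{a-1}$ on $\Gamma^\circ\cap\{x_2\le\frac12\}$, and hence $p_1(s,z)\le Cs^{a-1}$ for $s\le\frac12$.

The factor $r^{a-\gamma-1}$ in (6) is now bounded. Splitting the integral at $s=\frac12$ gives
$$p_0(r,z)\le C\int_0^{1/2}s^{\gamma-1}\,ds+C\,\ell(z).$$
This is bounded by Lemma 2, because $w\le1$.

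**Step 3: $(0,0)\in S$ if $a<\gamma+1$.**

Since $p_1$ is not almost everywhere zero, there are $\eta>0$ and a set $E\subset(0,1)$ of positive measure such that
$$\int_\eta^3s^{\gamma-a}p_1(s,z)\,ds\ge\eta\qquad\text{for }z\in E.$$
By (6), $p_0(r,z)\ge b\eta\,r^{a-\gamma-1}$ on $(0,\eta)\times E$. As $r\to0$, this bound tends to infinity, while $x\to(0,0)$ uniformly in $z$.

**Step 4: $\Lambda\subset S$ if $b<1$.**

Fix a compact interval $J\subset(0,1)$ of positive length, and let $0<\varepsilon<1-\max J$. By (5), points of $\Gamma^\circ$ with $x_2>1-\varepsilon$ satisfy $r>1-\varepsilon$ and $z>1-\kappa\varepsilon$. So for small $\varepsilon$ and almost every $r\in J$, formulas (6), (4) and (3) give
$$
\begin{aligned}
\int_{1-\kappa\varepsilon}^1p_0(r,z)\,dz
&\ge c'\int_{1-\kappa\varepsilon}^1\int_{1-\varepsilon}^3p_1(s,z)\,(\gamma-1)s^\gamma z\,ds\,dz\\
&\ge c'\int_{1-\varepsilon}^1m_1(y)\,dy\ \ge\ c''\varepsilon^b,
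\end{aligned}
$$
where $c',c''>0$ do not depend on $r$ or $\varepsilon$. The essential supremum of $p_0$ on $J\times(1-\kappa\varepsilon,1)$ is therefore at least $c''\varepsilon^{b-1}/\kappa$, which tends to infinity as $\varepsilon\to0$.

For $0<y<1$, the point $(y^\gamma,y)$ has coordinates $(r,z)=(y,1)$. Each of its neighbourhoods contains these rectangles for some $J$ and all small $\varepsilon$, so the point belongs to $S$. Since $S$ is closed, $\Lambda\subset S$.

Steps 1 and 4 give the first case of the Theorem, Steps 1 and 3 give the second, and Step 2 gives the third. ∎
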